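\documentclass{article}

\usepackage{latexsym,amssymb}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ten}{{\rm Ten}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{p^{\prime}}
\title{\bf Robinson's generalized character for groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. Robinson has conjectured that the class function $\Psi_{1,p,G}$, which is zero on $p$-singular elements and counts the $p$-elements commuting with a given $p$-regular element, is the character of a projective module. We prove that there is an absolute constant $p_{0}$ such that, for $p \geq p_{0}$, the conjecture holds for every group of odd order. No condition is imposed on the Sylow subgroups, the $p$-length or the Fitting height.

\medskip
For an arbitrary finite group and an arbitrary prime, we also show that $\Psi_{1,p,G}$ has non-negative inner product with the Brauer character of each trivial source module. In particular, the conjecture holds for $M$-groups.
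\end{abstract}

\section{Notation and Introduction}

Let $G$ be a finite group, $p$ a prime, and $(\mathbb{K},R,\FF)$ a splitting $p$-modular system with $\FF$ algebraically closed. We write $g_{p}$ and $g_{\pp}$ for the $p$-part and the $\pp$-part of $g \in G$. Following Robinson [10], let $\Psi_{1,p,G}(g)$ be the number of $p$-elements of $C_{G}(g)$ if $g$ is $p$-regular, and $0$ otherwise. This function is an integral combination of the projective indecomposable characters. By Section 6 of [10], the coefficient attached to an irreducible Brauer character $\phi$ is
$$\langle \Psi_{1,p,G},\phi \rangle = \frac{1}{|G|}\sum_{g \in G}\phi(g_{\pp}). \eqno(1.1)$$
Conjecture B of [10], recalled in [11], asserts that these coefficients are non-negative, so that $\Psi_{1,p,G}$ is afforded by a projective $RG$-module. They are higher Frobenius--Schur indicators, as studied by Liu and Willems [8].

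\medskip
In [10] the conjecture is proved for groups with a cyclic, Klein four or TI Sylow $p$-subgroup, for groups with a split $BN$-pair of characteristic $p$, and for ${\rm PSL}(2,q)$ and ${\rm SL}(2,q)$. For $p$-solvable groups in general, it is proved there when $G = O_{p,\pp,p}(G)$. A theorem of Scharf [12] shows that $\Psi_{1,p,S_{n}}$ is a character. The sum of the functions $\Ind_{C_{G}(y)}^{G}(\Psi_{1,p,C_{G}(y)})$ over the $p$-regular classes is always a character ([10], and independently Schroeder [13]), but this does not control the individual summands. Our main result is:

\medskip
\noindent {\bf Theorem 1.1:} \emph{There is an absolute constant $p_{0}$ with the following property. If $p \geq p_{0}$ and $G$ is any group of odd order, then $\Psi_{1,p,G}$ is afforded by a projective $RG$-module.}

\medskip
In particular, the conjecture holds at every prime for all groups whose order has no prime divisor below $p_{0}$. By 10.1, 6.1 and 12.1 of [10], the groups in Theorem 1.1 also satisfy Conjecture A of [10], the inequalities $\langle \phi_{i}^{\ast},\phi_{j}^{\ast}\rangle \geq 0$, and the matrix decomposition of Theorem 12.1 there. Theorem 1.1 is the case $K = \Gamma$ of:

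\medskip
\noindent {\bf Theorem 1.2:} \emph{Let $p \geq p_{0}$, let $\Gamma = K\langle x \rangle$ have odd order, and let $K$ be a normal subgroup of $p$-power index. Then $\sum_{g \in Kx}\psi(g_{\pp}) \geq 0$ for every Brauer character $\psi$ of $K$.}

\medskip
We also record a much easier result, which needs no hypothesis on $G$ or $p$.

\medskip
\noindent {\bf Theorem 1.3:} \emph{If $\phi$ is the Brauer character of a trivial source module of a finite group $G$, then $\langle \Psi_{1,p,G},\phi \rangle \geq 0$. Hence monomial irreducible characters have non-negative multiplicity in $\Psi_{1,p,G}$, and Conjecture B holds for all $M$-groups.}

\medskip
Theorem 1.1 does not settle the conjecture for groups of even order, or for groups of odd order and small $p$. The constant $p_{0}$ is effective, but we make no attempt to optimize it, and we enlarge it finitely many times during the proof.

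\medskip
In Sections 2--4 we rewrite the sum in Theorem 1.2 as the sum of a Weil character over a coset. We show that such a sum vanishes or reduces to smaller ones, granted a decomposition of Weil characters with non-negative real coefficients (Proposition 4.1). That decomposition is obtained in Sections 5--8, by a quantitative form of Artin's induction theorem for primitive groups, followed by tensor induction. The treatment of fully ramified sections comes from Isaacs [6], and the use of anisotropic symplectic modules from Dade [1]. Tensor induction of class functions is as in Gluck and Isaacs [4]. The fixed-space estimates are of the kind used in regular orbit theorems (see [9]).

\section{Sums over cosets}

A \emph{$p$-coset} is a set $X = Kx$, where $K$ is a normal subgroup of $p$-power index in a finite group $\Gamma = K\langle x \rangle$. It is a union of conjugacy classes of $\Gamma$, and $g_{\pp} \in K$ for $g \in X$. We call $X$ \emph{long} if $g^{m}$ is $p$-regular for all $g \in X$, where $m = |\Gamma:K|$.

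\medskip
If $L \leq \Gamma$, then $X \cap L$ is empty or is a $p$-coset of $K \cap L$ in $L$, and it is long if $X$ is. For a class function $f$ of $L$ we have
$$\sum_{g \in X}\Ind_{L}^{\Gamma}(f)(g) = |\Gamma:L|\sum_{g \in X \cap L}f(g). \eqno(2.1)$$

\noindent {\bf Lemma 2.1:} \emph{Let $\phi$ be a Brauer character of $J \leq K$, and let $\psi = \Ind_{J}^{K}(\phi)$. There are $p$-cosets $X_{i}$ of subgroups of $J$ such that}
$$\sum_{g \in X}\psi(g_{\pp}) = |K:J|\sum_{i}\sum_{g \in X_{i}}\phi(g_{\pp}).$$

\noindent {\bf Proof:} The left side is $|K:J|\sum \phi(g_{\pp})$, summed over the $g \in X$ with $g_{\pp} \in J$. Let $J_{g}$ be the largest subgroup of $J$ normalized by $g$. If $b \in J_{g}$, then $bg$ normalizes $J_{g}$, so $J_{g} \leq J_{bg}$, and equality holds by symmetry. Thus the cosets $J_{g}g$ partition $X$. Finally, $g_{\pp} \in J$ if and only if $g_{\pp} \in J_{g}$, that is, if and only if $J_{g}g$ is a $p$-coset. \hfill $\Box$

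\medskip
For $H \leq \Gamma$ and a class function $\phi$ of $H$, put $\Ten_{H}^{\Gamma}(\phi)(g) = \prod \phi(t^{-1}g^{l}t)$. Here the product is over the cycles of $g$ on $\Gamma/H$, with $tH$ a point of the cycle and $l$ its length. If $\phi$ is a character, this is the tensor induced character. If $\phi$ is linear of $\pp$-order, so is $\Ten_{H}^{\Gamma}(\phi)$.

\medskip
\noindent {\bf Lemma 2.2:} \emph{Given $X$, there is a long $p$-coset $X^{\prime}$ of $K$ in a group $\Gamma^{\prime}$, with a bijection $g \mapsto g^{\prime}$ from $X$ to $X^{\prime}$, such that $\Ten_{K}^{\Gamma^{\prime}}(\chi)(g^{\prime}) = \chi(g_{\pp})$ for all characters $\chi$ of $K$.}

\medskip
\noindent {\bf Proof:} Take $x$ to be a $p$-element. Choose a power $m$ of $p$ with $g^{m} = g_{\pp}$ for all $g \in \Gamma$, and let $\langle c \rangle$ have order $m$. Put $\Gamma^{\prime} = \langle K,(x,c)\rangle \leq \Gamma \times \langle c \rangle$ and $g^{\prime} = (g,c)$. Then $g^{\prime}$ has a single cycle, of length $m$, on $\Gamma^{\prime}/K$. \hfill $\Box$

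\medskip
\noindent {\bf Proof of Theorem 1.3:} Lift the module to a direct summand $M$ of a permutation lattice $R\Omega$. Take $m$ and $c$ as above for $\Gamma = G$, and let $c$ permute the factors of $M^{\otimes m}$ cyclically. As in [7], the trace of $c$ on the $G$-fixed points of $M^{\otimes m}$ is $|G|^{-1}\sum_{g}\phi(g^{m})$, which is the number (1.1). These fixed points form a summand of the permutation $R\langle c \rangle$-lattice $R[\Omega^{m}/G]$. Since $\langle c \rangle$ is a $p$-group, they form a permutation lattice, so the trace is non-negative.

On $p$-regular elements, a monomial character agrees with one induced from a linear character of $\pp$-order, and the latter has trivial source. The last assertion follows from the Fong--Swan theorem. \hfill $\Box$

\section{Symplectic modules and Weil characters}

From now on $p$ is odd, and all groups other than the ambient classical groups have odd order. The letter $r$ denotes an odd prime different from $p$. A \emph{symplectic module} is an $\FF_{r}L$-module with an invariant non-degenerate alternating form. A \emph{Hermitian module} over $\FF_{q^{2}}$, with non-degenerate form $\eta$, is regarded as a symplectic module through ${\rm Tr}(\delta \eta)$, where $\delta^{q} = -\delta \neq 0$.

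\medskip
We say that a Hermitian module has \emph{linear type} if $-q$ has even order modulo $p$, and \emph{unitary type} otherwise. The type is unchanged when $q$ is replaced by an odd power of $q$. In the linear type, $p$ divides no $q^{a}+1$ with $a$ odd. Moreover $\dim [W,u]$ is then even for each $p$-element $u$ acting on the module $W$, since the eigenvalues of $u$ are permuted by $\xi \mapsto \xi^{-q}$.

\medskip
A group of odd order has no non-trivial real-valued irreducible Brauer character. So if $W$ is a non-trivial self-dual irreducible $\FF_{r}L$-module, the adjoint involution is non-trivial on the field ${\rm End}_{L}(W) = \FF_{Q^{2}}$, and $W$ is Hermitian over that field. This defines the type of $W$. As the norm map is onto, the invariant symplectic forms on $W$ are all isometric, and $W \perp W$ has a non-zero isotropic submodule.

\medskip
Write $U \sim U^{\prime}$ if each such $W$ has multiplicities of the same parity as a composition factor of the symplectic modules $U$ and $U^{\prime}$. If $I$ is an isotropic submodule of $U$, then $U \sim I^{\perp}/I$. If $U$ is \emph{anisotropic} (has no non-zero isotropic submodule), it is an orthogonal sum of pairwise non-isomorphic irreducible modules, and so is determined by its class. It follows that $\sim$ is compatible with restriction and induction.

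\medskip
\noindent {\bf Lemma 3.1:} \emph{A Hermitian module of linear type is equivalent under $\sim$ to an orthogonal sum of irreducible symplectic modules of linear type.}

\medskip
\noindent {\bf Proof:} Restricting scalars to a subfield of odd index, we may assume that $[\FF_{q^{2}}:\FF_{r}]$ is a power of $2$. We may also assume that the module $W$ is non-trivial and irreducible over $\FF_{q^{2}}$. The adjoint involution on its endomorphism field extends $\xi \mapsto \xi^{q}$, so that field is $\FF_{Q^{2}}$ with $Q$ an odd power of $q$. As $W$ is not self-dual over $\FF_{Q^{2}}$, the involution is non-trivial on the subfield generated by the traces of the group elements. That subfield thus has odd index, so contains $\FF_{q^{2}}$, and therefore equals $\FF_{Q^{2}}$. Hence $W$ is irreducible over $\FF_{r}$, with endomorphism field $\FF_{Q^{2}}$. \hfill $\Box$

\medskip
Now let $X = Kx$ be a $p$-coset in $\Gamma$.

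\medskip
\noindent {\bf Lemma 3.2:} \emph{Let $V$ be an irreducible symplectic $K$-module of unitary type, and let $\Gamma_{V}$ be the stabilizer of its isomorphism class. Let $h$ be the order of the group of automorphisms induced by $\Gamma_{V}$ on ${\rm End}_{K}(V)$. Then $\Ind_{K}^{\Gamma}(V)$ is the orthogonal sum of $h$ copies of an anisotropic module $U(V)$, all of whose constituents have unitary type.}

\medskip
\noindent {\bf Proof:} By Clifford theory we may assume that $\Gamma_{V} = \Gamma$. Write ${\rm End}_{K}(V) = \FF_{Q^{2}}$, $Q = q^{h}$ and $m = |\Gamma:K|$. The induced module is semisimple. Its endomorphism algebra is a crossed product, generated over $\FF_{Q^{2}}$ by an isometry $\tau$ which acts on $\FF_{Q^{2}}$ with order $h$. Here $\gamma = \tau^{m}$ lies in $\FF_{q^{2}}$, and $\gamma^{q+1} = 1$. This algebra is a full $h \times h$ matrix algebra over its centre $\FF_{q^{2}}[t]/(t^{m/h}-\gamma)$, where $t = \tau^{h}$.

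The simple factors correspond to the orbits of $\xi \mapsto \xi^{q^{2}}$ on the roots of $t^{m/h}-\gamma$, and duality acts by $\xi \mapsto \xi^{-q}$. These roots have order dividing $(q+1)m$, and $-q$ has odd order modulo $(q+1)m$. So each orbit has odd length and is stable under duality. \hfill $\Box$

\medskip
Call a symplectic $\Gamma$-module \emph{admissible} if it is equivalent to the orthogonal sum of a module $\Ind_{K}^{\Gamma}(V)$, with $V$ symplectic, and some Hermitian modules of linear type. Admissibility is preserved by orthogonal sums, and by restriction to subgroups which meet $X$. By a \emph{component} we mean an irreducible symplectic $\Gamma$-module of linear type, or a module $U(V)$ as in Lemma 3.2.

\medskip
\noindent {\bf Lemma 3.3:} \emph{Components are admissible, and an anisotropic admissible module is an orthogonal sum of components. The restriction of a component to $K$ is a sum of $\Gamma$-conjugates of one non-trivial irreducible module.}

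\medskip
\noindent {\bf Proof:} We have $U(V) \sim \Ind_{K}^{\Gamma}(V)$, as $h$ is odd. In the definition of admissibility we may take $V$ anisotropic. Constituents of $V$ of linear type induce to Hermitian modules of linear type, and two $\Gamma$-conjugate constituents cancel after induction. Now apply Lemmas 3.1 and 3.2. Finally, $K$ cannot act trivially on an irreducible module of linear type, since $p$ would then divide $Q+1$. \hfill $\Box$

\medskip
For a symplectic space $U$, let $H(U)$ be the Heisenberg group, with centre $\FF_{r}$, and put $J(U) = H(U) \rtimes {\rm Sp}(U)$. Then $J(U)/\FF_{r}$ is the affine symplectic group of $U$. Fix a faithful character of $\FF_{r}$, and consider the corresponding Weil character of $J(U)$, of degree $|U|^{1/2}$.

Its pull-back along a homomorphism $\Gamma \to J(U)$ will be called a \emph{Weil character of $\Gamma$ with module $U$}. Such a homomorphism gives an affine action of $\Gamma$ on $U$. If the image lies in ${\rm Sp}(U)$, we call the character \emph{pure} and denote it by $\omega_{U}$. We need the following facts (G\'erardin [3], Theorems 2.4 and 3.3, and Corollary 4.9.2). The quadratic characters occurring there are trivial on groups of odd order.

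\medskip
\noindent (W1) The Weil character of $J(U_{1} \perp U_{2})$ pulls back to the product of those of $J(U_{1})$ and $J(U_{2})$. So a product of Weil characters in characteristic $r$ is a Weil character. If $U = U_{1} \perp U_{2}$ as modules and the affine action on $U_{1}$ has a fixed point, then a Weil character with module $U$ is $\omega_{U_{1}}$ times a Weil character with module $U_{2}$.

\medskip
\noindent (W2) If $I$ is an isotropic submodule of $U$, then a Weil character with module $U$ is a sum of characters induced from Weil characters of subgroups, with module $I^{\perp}/I$. (Decompose the representation into eigenspaces for the preimage of $I$ in $H(U)$.)

\medskip
\noindent (W3) Tensor induction takes a Weil character with module $V$ to a Weil character with module $\Ind(V)$, and takes $\omega_{V}$ to $\omega_{\Ind(V)}$. (In the Schr\"odinger model, permuting orthogonal summands permutes the tensor factors.)

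\medskip
\noindent (W4) If $U$ is Hermitian over $\FF_{q^{2}}$, then $\omega_{U}(g) = (-1)^{\dim U}(-q)^{\dim C_{U}(g)}$. In particular, $\omega_{U}(g)$ is real, depends only on $\langle g \rangle$, and has absolute value $|C_{U}(g)|^{1/2}$.

\section{Reduction to a decomposition of Weil characters}

The following result will be proved in Section 8.

\medskip
\noindent {\bf Proposition 4.1:} \emph{Let $p \geq p_{0}$, let $X$ be a long $p$-coset in $\Gamma$, and let $U$ be a component. On $X$, the character $\omega_{U}$ agrees with a non-negative real combination of characters $\Ind_{L}^{\Gamma}(\lambda\omega_{W})$. Here $\lambda$ is linear of $\pp$-order, and $W$ is a Hermitian $L$-module of linear type (possibly zero) with $|W| < |U|$.}

\medskip
Call a character of $\Gamma$ \emph{admissible} if it is the product of a linear character of $\pp$-order and of Weil characters with admissible modules $U_{r}$, one for each of finitely many primes $r \neq p$.

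\medskip
\noindent {\bf Proposition 4.2:} \emph{If $p \geq p_{0}$, $X$ is long and $f$ is admissible, then $\sum_{g \in X}f(g) \geq 0$.}

\medskip
\noindent {\bf Proof:} We use induction on $f(1)$. If $f$ is linear of $\pp$-order, the sum is zero unless $f$ is trivial on $K$, and in that case $f = 1$. So suppose that some $U_{r} \neq 0$.

By (W2) and (2.1), we may assume that every $U_{r}$ is anisotropic, and so is a sum of components. Suppose that the affine action on some component $U$ has a fixed point. Then $f = \omega_{U}f_{1}$ with $f_{1}$ admissible, by (W1), and we finish by Proposition 4.1, (2.1) and induction.

\medskip
Suppose then that there is no such fixed point. Let $Z$ be the kernel of the affine action of $K$ on all the $U_{r}$. By Lemma 3.3, $Z < K$. Choose a chief factor $N/Z$ of $\Gamma$ with $N \leq K$.

If the linear action of $N$ on a component $U$ were non-trivial, then $C_{U}(N) = 0$ by Lemma 3.3. The elementary Abelian group $N/Z$ would then have order prime to $|U|$, and would have a unique fixed point in the affine space $U$. That point would be fixed by $\Gamma$, contrary to assumption. Hence $N$ acts on every $U_{r}$ by translations.

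These translations form a non-zero submodule of exactly one $U_{r}$, and this submodule is non-degenerate because $U_{r}$ is anisotropic. Therefore some $z \in [N,N]$ acts as a non-trivial scalar in the representation affording $f$. Since $zX = X$, the sum is zero. \hfill $\Box$

\medskip
\noindent {\bf Proof of Theorem 1.2:} We prove the inequality for $\psi = \psi_{0}\psi_{1}$, where $\psi_{0}$ is a (possibly empty) product of Weil characters of $K$ in odd characteristics other than $p$, and $\psi_{1}$ is any Brauer character. We use induction on $\psi_{1}(1)$, and may assume that $\psi_{1}$ is irreducible. By Lemma 2.1 we may assume that it is primitive.

If $\psi_{1}$ is linear, regard it as an ordinary character of $\pp$-order. Then $\Ten_{K}^{\Gamma^{\prime}}(\psi)$ is admissible by (W3), and the result follows from Lemma 2.2 and Proposition 4.2.

\medskip
Otherwise, let $\pi$ be a representation affording $\psi_{1}$. Choose $N \lhd K$ such that $\pi(N)$ modulo scalars is a minimal normal subgroup $V$ of $\pi(K)$ modulo scalars. Then $V$ is an elementary Abelian $r$-group, and $r \neq p$ because $O_{p}(\pi(K)) = 1$. By primitivity $\pi(N)$ is non-Abelian, so commutation makes $V$ a symplectic module. The elements of order dividing $r$ in $\FF^{\times}\pi(N)$ form a copy of $H(V)$, and conjugation gives a homomorphism $K \to J(V)/\FF_{r}$.

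This induces a homomorphism $\Gamma \to (J(V)/\FF_{r}) \wr (\Gamma/K)$. Replace $\Gamma$ by its fibre product with $J(V) \wr (\Gamma/K)$, and replace $K$ and $X$ by their preimages. The new group has odd order, and our sum is multiplied by a power of $r$.

Now $K \to J(V)/\FF_{r}$ lifts to $J(V)$. Since the restriction of $\pi$ to $H(V)$ is a multiple of the Heisenberg representation, $\psi_{1}$ is the product of the resulting Weil character and a Brauer character of smaller degree. Induction completes the proof. \hfill $\Box$

\section{Ample class functions}

Call a class function of $G$ \emph{ample} if it has the form $\sum z_{i}\Ind_{L_{i}}^{G}(\mu_{i})$, where the $\mu_{i}$ are linear characters of $\pp$-order and the $z_{i}$ are real numbers with $z_{i} \geq 5$. The empty sum is allowed. By Mackey's formula, restrictions and products of ample functions are ample.

If $G$ acts on a set $\Omega$ and $z$ is a $G$-invariant function on $\Omega$, let $\zeta_{z}(g)$ be the product, over the cycles of $g$, of the value of $z$ on the cycle.

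\medskip
\noindent {\bf Lemma 5.1:} \emph{Let $H \leq G$, and let $\phi = \sum z_{i}\Ind_{L_{i}}^{H}(\phi_{i})$, with $z_{i} > 0$ and the $\phi_{i}$ characters. Then $\Ten_{H}^{G}(\phi)$ is a sum of functions $\Ind_{L}^{G}(\zeta_{z}f)$. Here $z$ is an $L$-invariant function on $G/H$ with values among the $z_{i}$. The character $f$ is a product, over the $L$-orbits on $G/H$, of characters tensor induced from restrictions of conjugates of the $\phi_{i}$.}

\medskip
\noindent {\bf Proof:} A \emph{colouring} assigns to each point $tH$ an index $i$ and a left coset of $L_{i}$ contained in $tH$. The group $G$ permutes the colourings. Insert the formula for induced characters into each factor of $\Ten_{H}^{G}(\phi)(g)$, and expand. The terms correspond to the colourings fixed by $g$. The orbit of a colouring with stabilizer $L$ contributes a function of the stated form. \hfill $\Box$

\medskip
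Let $\mathcal{F}$ be a family of cyclic $p$-subgroups of $G$, closed under conjugation and under taking subgroups. Let $G_{\mathcal{F}}$ be the set of $g$ with $\langle g_{p}\rangle \in \mathcal{F}$. For $S = \langle u \rangle \in \mathcal{F}$ we use the following notation:
\begin{itemize}
\item $y$ denotes a $p$-regular element of $C_{G}(S)$;
\item $S^{\prime} = \langle u^{\prime}\rangle$ denotes a member of $\mathcal{F}$ containing $S$ with index $p$;
\item $M = |N_{G}(S):S|$;
\item $k$ is the number of $N_{G}(S)$-classes of cyclic $\pp$-subgroups of $C_{G}(S)$.
\end{itemize}

\noindent {\bf Lemma 5.2:} \emph{Let $\rho$ be a real class function on $G_{\mathcal{F}}$ such that $\rho(g)$ depends only on $\langle g \rangle$. Put $\rho_{S}(y) = \rho(uy) - \sum \rho(u^{\prime}y)$, summed over the $S^{\prime}$ centralized by $y$. Suppose that for each $S \in \mathcal{F}$, either $\rho_{S} = 0$ or
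$$\rho_{S}(1) \geq 5kM + \sum_{y \neq 1}|\rho_{S}(y)|. \eqno(5.1)$$
Then $\rho$ agrees on $G_{\mathcal{F}}$ with an ample function.}

\medskip
\noindent {\bf Proof:} Let $g \in G_{\mathcal{F}}$. The members of $\mathcal{F}$ which contain $g_{p}$ and centralize $g_{\pp}$ form a rooted tree under inclusion. The sum of the numbers $\rho_{S}(g_{\pp})$ over this tree telescopes to $\rho(g)$.

Fix $S$ with $\rho_{S} \neq 0$. For a cyclic $\pp$-subgroup $Y \neq 1$ of $C_{G}(S)$, put
$$t_{Y} = 5|N_{G}(S) \cap N_{G}(Y):S| + \sum_{\langle y \rangle = Y}|\rho_{S}(y)|.$$
Consider the function on $Y$ equal to $\rho_{S}$ on generators, to $t_{Y}$ at $1$, and to $0$ elsewhere. It is a combination of the linear characters of $Y$ with real coefficients at least $5|N_{G}(S) \cap N_{G}(Y):SY|$. By (5.1), $\rho_{S}(1) - \sum_{Y \neq 1}t_{Y} \geq 5M$, and we take this as the coefficient for $Y = 1$.

Thus $\rho$ is a combination of linear characters $\mu$ of the groups $SY/S$, extended by zero, with coefficients invariant under conjugation. The $G$-orbit of a triple $(S,Y,\mu)$ contributes $\Ind_{SY}^{G}(\mu)$ with coefficient at least $5$. \hfill $\Box$

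\medskip
Each of $k$, the number of $y$, and the number of $S^{\prime}$ is at most $M$. So if $\epsilon \geq 1$ bounds $|\rho(uy)|$ for all $y \neq 1$, and also bounds all the $|\rho(u^{\prime}y)|$, then (5.1) follows from
$$\rho(u) \geq 7M^{2}\epsilon. \eqno(5.2)$$

\section{Primitive groups and cycle counting}

We recall some facts from Manz and Wolf [9] (1.10, 2.3, 2.6 and 3.5). Let $G$ have odd order, and let $B$ be a faithful irreducible module over a finite field which is \emph{quasi-primitive} (homogeneous for every normal subgroup). Put $F = F(G)$, $A = Z(F)$, $C = C_{G}(A)$ and $V = F/A$.

\begin{itemize}
\item $A$ is cyclic and contains every Abelian normal subgroup. It generates a field over the ground field, and $G/C$ acts faithfully on that field. Let $n$ be the dimension of $B$ over it.
\item $|V| = e^{2}$, where $e$ divides $n$ and each prime divisor of $e$ divides $|A|$. The group $F$ is the central product of $A$ and extraspecial groups of prime exponent.
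\item $V$ is an orthogonal sum of chief factors of $G$, each non-degenerate for the commutator form, and $C/F$ acts faithfully on $V$.
\item If $e = 1$, then $n = 1$.
\item A completely reducible group of odd order on a space $W$ of odd characteristic has order at most $|W|^{3/2}$. Hence $|C:A| \leq e^{5}$.
\end{itemize}

\noindent {\bf Lemma 6.1:} \emph{Let $p \geq p_{0}$, and let $H$ be an irreducible group of odd order on an $\FF_{s}$-space $W$, where $s \neq p$ is an odd prime. Suppose that $H$ contains a $p$-element $u$ of order greater than $|W|^{3/8}$. Then $H \leq \Gamma{\rm L}_{1}(|W|)$, and the subgroup of order $p$ of $\langle u \rangle$ consists of field multiplications.}

\medskip
\noindent {\bf Proof:} Note that $|W| > p$. If $H$ permutes $j \geq 3$ summands of $W$ transitively, then $u$ has order at most $j|W|^{1/j} \leq |W|^{1/3}\log_{3}|W|$. If $H$ is primitive with $e > 1$, then $n \geq 3$ and $|H| \leq |W|^{1/3}(\log_{3}|W|)^{6}$. Both are impossible for large $p$. So $H$ is primitive with $e = 1$. The last claim holds because the order of $u$ exceeds $\dim W$. \hfill $\Box$

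\medskip
\noindent {\bf Proposition 6.2:} \emph{Let $p \geq p_{0}$, let a group $T$ of odd order act on $\Omega \neq \emptyset$, and let $z:\Omega \to [5,\infty)$ be $T$-invariant. Then $\zeta_{z}$ is ample.}

\medskip
\noindent {\bf Proof:} We use induction on $n = |\Omega|$, the case $n = 1$ being clear. We may assume that $T$ is faithful and, taking products, that it is transitive. If $T$ is imprimitive, then $\zeta_{z}$ is tensor induced from the corresponding function on a block. In that case we apply induction to the block, then Lemma 5.1, and then induction to the set of blocks.

So let $T = W \rtimes H$ be primitive affine, of degree $n = s^{j}$. Then $z$ is constant and $\zeta_{z}(g) = z^{o(\langle g \rangle)}$, where $o(L)$ is the number of orbits of $L$. We apply Lemma 5.2 to the family of all cyclic $p$-subgroups.

\medskip
Suppose first that $p$ does not divide $|T|$. A non-identity element fixes at most $n/3$ points, so has at most $5n/9$ cycles. By Dixon [2], $|T| \leq 3^{(n-1)/2}$. As $n \geq 3$ and $z \geq 5$, we obtain $5|T|^{2} \leq 0.36z^{n}$ and $|T|z^{5n/9} \leq 0.36z^{n}$. Hence (5.1) holds for $\rho = \zeta_{z}$.

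\medskip
Now suppose that $p$ divides $|T|$, so that $n \geq p$. If no $p$-element has order greater than $n^{3/4}$, put $\beta = 0$. Otherwise define a subgroup $P$ of order $p$ as follows. If $s = p$, then $p$-elements have order less than $p(j+1)$, so $j = 1$, and we take $P = W$. If $s \neq p$, then Lemma 6.1 applies, and we take $P \leq H$ to be the group of multiplications of order $p$.

In both cases the conjugates of $P$ are the Sylow $p$-subgroups of the normal subgroup $WP$, and each cyclic $p$-subgroup of order greater than $n^{3/4}$ contains one of them. Let $\beta$ be induced from the function $\zeta_{z}$ for the action of $N_{T}(P)$ on the $P$-orbits. By induction, $\beta$ is ample. If $P \leq \langle g \rangle$, then $g$ normalizes no other conjugate of $P$, so $\rho = \zeta_{z} - \beta$ vanishes at $g$.

\medskip
It remains to check (5.2) when $S$ contains no conjugate of $P$. Then $o(S) \geq n/|S| \geq n^{1/4}$. We claim that each of the following fixes at most a third of the $S$-orbits.

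\medskip
\noindent a) An element $y$ of prime order. An $S$-orbit fixed by $y$ consists of fixed points of $y$. If there are any, they form a proper affine subspace $\Omega_{0}$, and by coprime action $\Omega \cong \Omega_{0} \times W_{1}$ as $S$-sets, where $S$ acts linearly on $W_{1} \neq 0$. Since $|S|$ is odd, $S$ has at least three orbits on $W_{1}$.

\medskip
\noindent b) A group $S^{\prime}$. An $S$-orbit fixed by $S^{\prime}$ is a fixed point of $S^{\prime}$. There are at most $n/|S^{\prime}|$ such points, as one sees from a faithful irreducible constituent if $s \neq p$, and from the Jordan form if $s = p$.

\medskip
\noindent c) A conjugate $P_{1} = \langle v \rangle$ of $P$ normalized by $S$. The number of $S$-orbits which it fixes is the average number of fixed points of the elements of $Sv$. This is at most $n^{1/p}$, since these are non-identity $p$-elements of ${\rm A}\Gamma{\rm L}_{1}(n)$.

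\medskip
Hence $S\langle y \rangle$ (for $y \neq 1$), $S^{\prime}$ and $SP_{1}$ each have at most $5o(S)/9$ orbits. As $P$ has at most $n$ conjugates, we may take $\epsilon = (n+1)z^{5o(S)/9}$, and $\rho(u) \geq z^{o(S)} - \epsilon$. Since $M \leq |T| \leq n^{5/2}$ and $o(S) \geq n^{1/4}$, inequality (5.2) holds for large $p$. \hfill $\Box$

\section{The quasi-primitive case}

Let $G_{0}$ be an irreducible quasi-primitive group of odd order, consisting of isometries of a Hermitian space $B$ over $\FF_{q^{2}}$ of characteristic $r$. Use the notation $A,F,C,V,e,n$ of Section 6 for $G_{0}$. The field generated by $A$ is stable under taking adjoints, so it is $\FF_{Q^{2}}$ with $Q = q^{a}$ and $a$ odd. Also $|A|$ divides $Q+1$.

For $L \leq C$, let $d(L)$ be the dimension of $C_{B}(L)$ over $\FF_{Q^{2}}$. By Galois descent, for all $L \leq G_{0}$,
$$|C_{B}(L)|^{1/2} = Q^{d(L \cap C)/|L:L \cap C|}. \eqno(7.1)$$

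We consider a group $G$, a family $\mathcal{F}$ and a function $\phi$ on $G_{\mathcal{F}}$ in two cases. For $S = \langle u \rangle \in \mathcal{F}$, let $b$ be the order of $u$ as an automorphism of $\FF_{Q^{2}}$.

\medskip
\noindent {\bf Case L:} $B$ has linear type, $G = G_{0}$, $\mathcal{F}$ consists of all cyclic $p$-subgroups, and $\phi = \omega_{B}$. Then $p$ does not divide $|F|$. Put $w = Q^{1/b}$ and $d = d(S \cap C)$.

\medskip
\noindent {\bf Case U:} $G$ is a subgroup of $G_{0} \times Z_{m}$ projecting onto both factors, where $Z_{m}$ is a cyclic $p$-group of order $m$. We are given a power $h$ of $p$ dividing $a$, such that $G$ induces a group of order $h$ on $\FF_{q^{2h}}$, and $K_{0} = G \cap G_{0}$ acts trivially on that field. The family $\mathcal{F}$ consists of the cyclic $p$-subgroups meeting $K_{0}$ trivially. With $l = m/|S|$, we put $\phi(uy) = \omega_{B}(y)^{l/h}$ (a real root), $w = Q^{l/h}$ and $d = n$. Note that $b \geq h/l$.

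\medskip
In both cases $\phi(u) = w^{d}$, and $w$ is an odd power both of $q$ and of $Q^{1/b}$. Also $|C_{A}(u)|$ divides $Q^{1/b}+1$, and hence divides $w+1$. We have
$$M \leq \log_{q}(w)\,|C_{A}(u)|\,|C:A|. \eqno(7.2)$$
In Case L this holds because $|N_{G}(S):N_{C}(S)S| \leq a/b$ and $N_{A}(S) = C_{A}(u)$. In Case U it holds because $N_{G}(S) = C_{G}(S)$, $M \leq l|C_{K_{0}}(u)|$ and $|K_{0}:K_{0} \cap C| \leq a/h$.

\medskip
\noindent {\bf Lemma 7.1:} \emph{Suppose that $e > 1$ and $p \geq 7$.}

\noindent i) \emph{We have $d(\langle y \rangle) \leq 7n/15$ for $1 \neq y \in C$, and $|C_{B}(y)| \leq |B|^{7/15}$ for $1 \neq y \in G_{0}$.}

\noindent ii) \emph{In Case L, let $1 \neq S \leq C$ be a cyclic $p$-group. Then $e \geq 2|S|-1$ and $n/(2|S|) < d(S) < 3n/(2|S|)$. If $y \in C_{C}(S) \setminus S$ has prime order, then $d(S\langle y \rangle) \leq \frac{37}{45}d(S)$.}

\medskip
\noindent {\bf Proof:} For $g \in C$ put $\iota(g) = |V:C_{V}(g)|^{1/2}$. We first show that $\iota(g) \geq 5$ for $g \notin F$. We may assume that $g$ has prime order $\ell$ modulo $F$, and that it acts non-trivially on the $s$-part $V_{s}$ of $V$. If $\ell \neq s$, then $[V_{s},g]$ is non-degenerate, and cannot have order $9$. If $\ell = s$, then $g$ has a Jordan block of size $s$, by Theorem B of Hall and Higman [5] for groups of odd order. Blocks of odd size occur in pairs in a symplectic space, so $\iota(g) \geq 9$.

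\medskip
Let $\chi$ be the Brauer character of $B$ over $\FF_{Q^{2}}$. Over an algebraic closure, $B = \theta \otimes B_{0}$ as projective representations of $C$, where $\theta$ is irreducible of degree $e$ for $F$. The module $\theta \otimes \theta^{\ast}$ is monomial, with its lines permuted as the elements of $V$. So for $r$-regular $g \in C$,
$$|\chi(g)| \leq n/\iota(g). \eqno(7.3)$$

Now allow $S = 1$ (in either Case), and let $y \in C_{C}(S) \setminus S$ have prime order $\ell$. If $y \in A$, then $d(S\langle y \rangle) = 0$. If $y \in F \setminus A$, then some element of $C_{F}(S)$ conjugates $y$ to a different element of $yA$. Hence $\chi$ vanishes on $S\langle y \rangle \setminus S$, and $d(S\langle y \rangle) = d(S)/\ell$.

Assume that $y \notin F$. Let $\Sigma$ be the maximum of $\sum_{v \in S}1/\iota(vy_{1})$ over the generators $y_{1}$ of $\langle y \rangle$. We claim that
$$d(S\langle y \rangle) \leq \frac{d(S)}{\ell} + \frac{\ell-1}{\ell}\cdot\frac{n\Sigma}{|S|}. \eqno(7.4)$$
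If $\ell \neq r$, this is immediate from (7.3).

Let $\ell = r$. Then $y$ has exactly $|C_{V}(y)|$ non-free Jordan blocks on $\theta \otimes \theta^{\ast}$. A tensor product of two non-free blocks has dimension prime to $r$, so is not free. Hence $y$ has at most $|C_{V}(y)|^{1/2}$ non-free blocks on $\theta$. A single block tensored with $B_{0}$ has at most $\dim B_{0}$ blocks, so $y$ has at most $n/\iota(y)$ non-free blocks on $B$.

The number of non-free blocks on $B$ is the dimension of $D = C_{B}(y)/(y-1)^{r-1}B$, which is a module for $C_{F}(y)S$. The argument for (7.3), with $C_{F}(y)$ in place of $F$, gives
$$\dim C_{D}(S) \leq \frac{\dim D}{|S|}\sum_{v \in S}|C_{V}(y):C_{V}(vy)|^{-1/2} \leq \frac{n\Sigma}{|S|}.$$
The left side counts the non-free blocks of $y$ on $C_{B}(S)$, and (7.4) follows.

For $S = 1$ we have $\Sigma \leq 1/5$, so $d(\langle y \rangle) \leq n(\frac{1}{3}+\frac{2}{15})$. Together with (7.1), this proves i).

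\medskip
For ii), we use the following standard description. A minimal non-degenerate submodule $V_{1}$ of $V$ for an Abelian $p$-group is irreducible, or is the sum of two non-isomorphic dual irreducibles. The group acts on $V_{1}$ through a cyclic quotient, whose non-identity elements are fixed-point-free. If this quotient is non-trivial, its centralizer in ${\rm Sp}(V_{1})$ is cyclic of even order $|V_{1}|^{1/2} \pm 1$.

Choosing $V_{1}$ faithful for $S$, we obtain $e \geq \iota(v) \geq 2|S|-1$ for $1 \neq v \in S$. Then $\sum_{v \neq 1}|\chi(v)| < n/2$, which gives the bounds on $d(S)$. By (7.4), it now suffices to show that $\Sigma \leq 11/30$.

\medskip
Suppose that $\ell \neq p$. Let $V_{0}$ be the sum of the faithful irreducible $S$-submodules of $V$, and let $1 \neq v \in S$. There are three possibilities:
\begin{itemize}
\item $V_{0}$ is not minimal non-degenerate, and $\iota(vy) \geq (2|S|-1)^{2}$;
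\item $V_{0}$ is minimal, $y$ acts non-trivially on it, and $\iota(vy) \geq 2\ell|S|-1$;
\item $y$ centralizes $V_{0}$, and $\iota(vy) \geq (2|S|-1)\iota(y)$.
\end{itemize}
In each case $\iota(vy) \geq 3(2|S|-1)$, so $\Sigma \leq \frac{1}{5}+\frac{1}{6}$.

Suppose that $\ell = p$. Choose a minimal non-degenerate $S\langle y \rangle$-submodule $V_{1}$ faithful for $S$. Its kernel has order $p$. Choose another, $V_{2}$, on which this kernel acts non-trivially. In the coset $Sy$, one element is trivial on $V_{1}$, and at most $|S|/p$ elements are trivial on $V_{2}$. Hence
$$\Sigma \leq \frac{1}{2p-1} + \frac{|S|/p}{2|S|-1} + \frac{|S|}{(2|S|-1)(2p-1)} \leq \frac{2}{p}.$$
This completes the proof. \hfill $\Box$

\medskip
\noindent {\bf Proposition 7.2:} \emph{Let $p \geq p_{0}$. On $G_{\mathcal{F}}$ we have $\phi = \beta + \rho$, where $\rho$ is ample. The function $\beta$ is a sum of characters, each induced from a linear character of $\pp$-order or (in Case L only) from $\omega_{B_{1}}$ for some proper non-degenerate subspace $B_{1}$ of $B$.}

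\medskip
\noindent {\bf Proof:} {\bf Step 1: the case $e = 1$.} We may identify $B$ with $\FF_{Q^{2}}$, so that $G_{0}$ consists of maps $v \mapsto tv^{\sigma}$. Here $t$ lies in the group $T$ of $(Q+1)$-st roots of unity, and $\sigma$ is a field automorphism. Then $G$ permutes the non-trivial characters $\mu$ of $T$, and $t\sigma \mapsto \mu(t)$ is a linear character of the stabilizer of $\mu$. Induce the $\pp$-part of this character to $G$, and let $\beta$ be the sum of the results over the orbits.

Let $b^{\prime}$ be the order of $y$ as a field automorphism, so that $y^{b^{\prime}} \in T$. The characters of $T$ fixed by $uy$ are those which factor through the norm to the subfield of index $bb^{\prime}$, and there are $Q^{1/bb^{\prime}}+1$ of them. As $y$ commutes with $u$, the norm of the $T$-coordinate of $y$ is $y^{bb^{\prime}}$. Thus $\beta(uy) = Q^{1/bb^{\prime}}$ if $y^{b^{\prime}} = 1$, and $\beta(uy) = -1$ otherwise. That is, $\beta(uy) = \omega_{B}(y)^{1/b}$.

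In Case L, $T$ is a $\pp$-group, and (W4) gives $\beta = \phi$.

In Case U, put $\rho = \phi - \beta$. If $b = h/l$, the same equality holds for each $S^{\prime}$, and $\rho_{S} = 0$. Otherwise $w \geq Q^{p/b} \geq 3^{p}$. Then $\rho(u) \geq w - w^{1/p}$, we may take $\epsilon = 2w^{1/3}$, and $M \leq (w^{1/p}+1)\log_{3}w$ by (7.2). So (5.2) holds for large $p$, and Lemma 5.2 applies.

\medskip
\noindent {\bf Step 2: the choice of $\beta$ when $e > 1$.} Put $\beta = 0$, unless we are in Case L and $C$ contains a $p$-element $v$ of order greater than $e^{3/4}$.

In that situation $v$ acts faithfully on one of the chief factors $V_{1}$ in the decomposition of $V$, and $|V_{1}|^{1/2} > e^{3/4}$. Only one of the factors can be so large. So $V_{1}$ is independent of $v$, and the subgroup $P$ of order $p$ in $\langle v \rangle$ centralizes the other factors. Apply Lemma 6.1 to $G/C_{G}(V_{1})$. Since $C/F$ is faithful on $V$, we find that $PF$ is normal in $G$ and independent of $v$. The conjugates of $P$ are the Sylow $p$-subgroups of $PF$, and there are at most $e^{2}$ of them. Put
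$$\beta = \Ind_{N_{G}(P)}^{G}(\omega_{C_{B}(P)}).$$
If $P \leq \langle g \rangle$, then $g$ normalizes no other conjugate of $P$. As $\dim [B,P]$ is even, (W4) gives $\beta(g) = \phi(g)$.

Put $\rho = \phi - \beta$. By Lemma 5.2, it remains to check (5.1) for those $S$ which contain no conjugate of $P$ (for all $S$, if $\beta = 0$).

\medskip
\noindent {\bf Step 3: all but finitely many pairs $(e,w)$.} Put $\gamma = 37/45$ if we are in Case L and $S \cap C \neq 1$, and put $\gamma = 7/15$ otherwise. By Lemma 7.1 and (7.1), the numbers $|\phi(uy)|$ for $y \neq 1$, and the numbers $|\phi(u^{\prime}y)|$, are at most $w^{\gamma d}$. The same bound holds for $|C_{B}(SP_{1})|^{1/2}$, whenever $P_{1}$ is a conjugate of $P$ normalized by $S$.

So we may take $\epsilon = (e^{2}+1)w^{\gamma d}$, and $\rho(u) \geq w^{d} - \epsilon$. By (7.2), $M \leq e^{5}w\log_{3}w$. Therefore (5.2) follows from
$$w^{(1-\gamma)d} \geq 16e^{12}(w\log_{3}w)^{2}. \eqno(7.5)$$
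If $\gamma = 37/45$, then $e \geq p$ and $d > e^{1/4}/2$, so (7.5) holds for large $p$.

Otherwise $d = n \geq e$. We have $e \neq 3,7$, because ${\rm GL}(2,3)$ and ${\rm GL}(2,7)$ have no irreducible subgroups of odd order. Thus $(1-\gamma)d \geq 8e/15 \geq 8/3$, and (7.5) holds for all but finitely many pairs $(e,w)$. This finite set does not depend on $p$.

\medskip
\noindent {\bf Step 4: the remaining pairs.} We take $p_{0}$ large compared with these pairs. Then $p$ does not divide $|C:A|$, and $w < 3^{p}$. So $\beta = 0$, and there are no subgroups $S^{\prime}$. Also $u$ centralizes the extraspecial factors of $F$, so each prime divisor of $e$ divides $w+1$. It suffices to prove that
$$w^{n} \geq 5kM + Mw^{\lfloor 7n/15 \rfloor}. \eqno(7.6)$$
Since $k \leq M$, this holds whenever $M \leq w^{n/2}/3$.

Put $a^{\prime} = \log_{q}w$, an odd integer. Then $a^{\prime} \leq w^{1/3}$ and $w \geq 5$, so (7.2) gives $M \leq 0.6w^{4/3}|C:A|$. If $e \geq 11$, it is therefore enough that $1.8e^{5} \leq w^{e/2-4/3}$. For $e \geq 25$ this follows from $w \geq 5$. For $11 \leq e \leq 23$, the odd number $e$ is square-free, and it follows from $w \geq 2e-1$.

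If $e = 9$, then $C/F$ is a completely reducible subgroup of ${\rm Sp}(4,3)$ of odd order, so $|C:F|$ divides $5$. Hence $M \leq 243w^{4/3}$, which is at most $w^{9/2}/3$ unless $w = 5$.

If $e = 5$, then $|C:F|$ divides $3$, and $q \equiv 9$ (mod $10$). If $a^{\prime} > 1$, then $w \geq 729$ and $M \leq 45w^{4/3} \leq w^{5/2}/3$. If $a^{\prime} = 1$, then $M$ is at most $75$ times the odd part of $w+1$, and this is at most $w^{5/2}/3$ unless $w = 9$.

\medskip
We are left with $(e,w) = (5,9)$ and $(9,5)$, where $M \leq 375$ and $M \leq 1215$ respectively. The condition $M \leq w^{n/2}/3$ holds if $n \geq 2e$, so let $n = e$.

Here $a^{\prime} = 1$, so the $p$-regular elements of $C_{G}(S)$ lie in $C$, and $C_{A}(u)$ has prime order. These elements form a group which is $E = 5^{1+2}$ (respectively $3^{1+4}$), possibly extended by an element of order $3$ (respectively $5$) acting fixed-point-freely on $V$. Up to conjugacy its cyclic subgroups are $1$, $Z(E)$, at most one for each one-dimensional subspace of $V$, and at most two others. So $k \leq 10$ (respectively $k \leq 44$). Now (7.6) follows from
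$$9^{5} > 5 \cdot 10 \cdot 375 + 375 \cdot 9^{2}, \qquad 5^{9} > 5 \cdot 44 \cdot 1215 + 1215 \cdot 5^{4}.$$
This completes the proof. \hfill $\Box$

\section{Proof of Proposition 4.1}

Let a group of odd order act irreducibly on a Hermitian module. Choose an orthogonal decomposition of the module which is permuted by the group and has as many summands as possible, and call the summands \emph{blocks}. The stabilizer of a block $B$ is irreducible on $B$.

It is also quasi-primitive on $B$. Indeed, it permutes the homogeneous components of a normal subgroup transitively, so they are odd in number. The involution on these components defined by the form thus has a fixed point, and so is trivial. Hence the components are mutually orthogonal, and by maximality there is only one.

\medskip
\noindent {\bf Components of linear type.} Let $U$ be irreducible of linear type, and regard it as a Hermitian module over its endomorphism field. Let $\Gamma_{1}$ be the stabilizer of a block $B$. Then $\omega_{U} = \Ten_{\Gamma_{1}}^{\Gamma}(\phi)$, where $\phi = \omega_{B}$. The image of $\Gamma_{1}$ on $B$ is as in Case L.

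\medskip
\noindent {\bf Components $U(V)$.} Let $U = U(V)$, with ${\rm End}_{K}(V) = \FF_{q^{2h}}$ as in Lemma 3.2. Since $X$ is long, (W3) and (W4) give
$$\omega_{U}(g) = \omega_{V}(g_{\pp})^{1/h} \quad \mbox{for } g \in X. \eqno(8.1)$$
Also $\Gamma = K \rtimes \langle u_{0} \rangle$ for a $p$-element $u_{0} \in X$.

We may increase the order of $u_{0}$ to a higher power of $p$, keeping its action on $K$. This does not change $X$ or the right side of (8.1). The new central $p$-subgroup lies in every subgroup meeting $X$, and in the kernel of every linear character of $\pp$-order of such a subgroup. So a decomposition in terms of such characters descends to the original group.

After this change, the action of $K$ on $V$ extends to $\Gamma_{V}$, by isometries of $V$ as a Hermitian space over $\FF_{q^{2}}$. (The invariant forms on $V$ are all isometric, so some isometry induces the action of a generator of $\Gamma_{V} \cap \langle u_{0}\rangle$ on the image of $K$. Take its $p$-part.)

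If $h > 1$, Zsigmondy's theorem gives a group $T_{1}$ of prime order, prime to $p$, which consists of $(q^{h}+1)$-st roots of unity and generates $\FF_{q^{2h}}$ over $\FF_{q^{2}}$. If $h = 1$, put $T_{1} = 1$. Choose blocks for the action of $T_{1} \rtimes \Gamma_{V}$ on $V$. A non-identity element of $T_{1}$ is fixed-point-free of prime order, so stabilizes every block.

Let $\Gamma_{1}$ be the stabilizer in $\Gamma_{V}$ of a block $B$. Then $\Gamma_{1}K = \Gamma_{V}$, as $V$ is irreducible for $K$. The image $G$ of $T_{1}\Gamma_{1}$ in ${\rm GL}(B) \times \Gamma_{V}/K$ is as in Case U: the subgroup $T_{1}$ is Abelian and normal, so lies in $A$. Let $\phi$ be the function defined there.

\medskip
We claim that $\omega_{U} = \Ten_{\Gamma_{1}}^{\Gamma}(\phi)$ on $X$. Let $g \in X$, and put $g_{1} = g^{|\Gamma:\Gamma_{V}|}$. The cycles of $g$ on $\Gamma/\Gamma_{1}$ correspond to the cycles of $g_{1}$ on the blocks, with the same cycle products. These products map into $G_{\mathcal{F}}$, because $\langle g_{p}\rangle \cap K = 1$.

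Consider a cycle of $g_{1}$ whose length has $p$-part $l$. Then $l$ is the parameter attached in Case U to its cycle product. The cycle splits into $l$ cycles of $g_{\pp}$, permuted by $g_{1}$. By (W4), each of them contributes to $\omega_{V}(g_{\pp})$ the value of $\omega_{B}$ at the $\pp$-part of that cycle product. Taking $h$-th roots proves the claim.

\medskip
\noindent {\bf Conclusion.} In both situations, apply Proposition 7.2 to $\phi$, pull the result back to $\Gamma_{1}$ using Mackey's formula, and apply Lemma 5.1. All coefficients $z_{i}$ may be taken to be $1$ or at least $5$. We find that, on $X$, the character $\omega_{U}$ is a sum of functions $\Ind_{L}^{\Gamma}(\zeta_{z}f)$, where $z$ takes values in $\{1\} \cup [5,\infty)$.

By (W3), $f$ is the product of a linear character of $\pp$-order and a character $\omega_{W}$. In Case U we have $W = 0$. In Case L, the module $W$ is an orthogonal sum of proper non-degenerate subspaces of the blocks, so it has linear type and $|W| < |U|$.

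Finally, apply Proposition 6.2 to the set of points where $z \geq 5$. It shows that $\zeta_{z}$ is either the trivial character or ample. Expanding $\zeta_{z}$ gives the required decomposition. This proves Proposition 4.1, and with it Theorems 1.2 and 1.1. \hfill $\Box$

\medskip
\begin{center} {\bf References} \end{center}

\noindent [1] Dade, E.C., \emph{Monomial characters and normal subgroups}, Mathematische Zeitschrift, {\bf 178}, (1981), 401-420.

\medskip
\noindent [2] Dixon, J.D., \emph{The maximum order of the group of a tournament}, Canadian Mathematical Bulletin, {\bf 10}, (1967), 503-505.

\medskip
\noindent [3] G\'erardin, P., \emph{Weil representations associated to finite fields}, Journal of Algebra, {\bf 46}, (1977), 54-101.

\medskip
\noindent [4] Gluck, D. and Isaacs, I.M., \emph{Tensor induction of generalized characters and permutation characters}, Illinois Journal of Mathematics, {\bf 27}, (1983), 514-518.

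\medskip
\noindent [5] Hall, P. and Higman, G., \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proceedings of the London Mathematical Society (3), {\bf 6}, (1956), 1-42.

\medskip
\noindent [6] Isaacs, I.M., \emph{Characters of solvable and symplectic groups}, American Journal of Mathematics, {\bf 95}, (1973), 594-635.

\medskip
\noindent [7] Kashina, Y., Sommerh\"auser, Y. and Zhu, Y., \emph{On higher Frobenius--Schur indicators}, Memoirs of the American Mathematical Society, {\bf 181}, (2006).

\medskip
\noindent [8] Liu, Y. and Willems, W., \emph{On higher Frobenius--Schur indicators}, manuscript, web.math.ovgu.de/willems/papers.

\medskip
\noindent [9] Manz, O. and Wolf, T.R., \emph{Representations of Solvable Groups}, London Mathematical Society Lecture Note Series, {\bf 185}, Cambridge University Press, (1993).

\medskip
\noindent [10] Robinson, G.R., \emph{A generalized character related to the $p$-local structure and representation theory of a finite group}, arXiv:2505.03976, (2025).

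\medskip
\noindent [11] Robinson, G.R., \emph{Elements of the Green ring related to Alperin's weight conjecture}, arXiv:2610.27988, (2026).

\medskip
\noindent [12] Scharf, T., \emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen}, Journal of Algebra, {\bf 139}, (1991), 446-457.

\medskip
\noindent [13] Schroeder, C.A., \emph{Refining invariants of finite groups with class functions}, arXiv:2609.26464, (2026).

\end{document}
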